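\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{defin}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}

\title{\bf A Non-splitting Neyman-Pearson Umbrella Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Neyman-Pearson (NP) classifier must keep its type I error below $\alpha$ with probability at least $1-\delta$. The NP umbrella algorithm achieves this for every learner and every distribution by withholding class 0 observations from training. We achieve the same finite-sample guarantee without withholding any. The score is trained on all $n$ class 0 observations and thresholded using their leave-one-out scores. Stability of the learner is not assumed: it is checked on subsets of the observed sample, in polynomial time for linear discriminant analysis (LDA) and ridge logistic regression. For these learners, in regular models with $p$ features, the price of the guarantee is small. When $p$ is proportional to $n$, the type I error is within $n^{-1/2}$ of a fixed $\alpha$, up to logarithms, and the sample size that the umbrella algorithm needs for calibration alone asymptotically suffices for training and calibration together. When $p\le n^{1-\varepsilon}$, a variant has the same limit law as the umbrella algorithm supplied with a second sample of size $n$. Under the LDA model there are regimes in which our type II error tends to $0$ while that of the umbrella algorithm tends to $1$.
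\end{abstract}

\section{Introduction}\label{sec:intro}

In cancer screening or fraud detection, one of the two possible mistakes is far more costly than the other, and the class that must not be missed is often the one with fewer observations. Label this class $0$, and write $R_0$ and $R_1$ for the type I and type II errors. The Neyman-Pearson (NP) paradigm \citep{cannon,scott,rigollet} asks for a classifier $\hat\phi$ with small $R_1$ that satisfies
\begin{equation}\label{eq:goal}
\p\big(R_0(\hat\phi)>\alpha\big)\le\delta\,,
\end{equation}
where the probability is over the training sample.

The general solution is the NP umbrella algorithm of \citet{umbrella}. It sets aside $m$ of the $n$ class 0 observations and trains a score on the remaining data. The threshold is the $k$-th largest score among the $m$ observations, where $k$ is the largest integer with $\p(\Bin(m,\alpha)<k)\le\delta$. This is the tolerance limit of \citet{wilks}, and it is valid for every learner and distribution. But it requires $m\ge\log\delta/\log(1-\alpha)$, which may be nearly the whole sample. Even when data are plentiful, the threshold is conservative by order $m^{-1/2}$, while in high dimensions the score deteriorates by order $m/n$. The best compromise loses $n^{-1/3}$.

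\citet{source} gave the first NP classifier designed to meet \eqref{eq:goal} without splitting. Their \texttt{eLDA} uses Fisher's score under the Gaussian linear discriminant analysis (LDA) model, with fewer features than observations, and its violation rate is at most $\delta+o(1)$. They posed higher dimensions and richer models as open directions. They also doubted that the umbrella algorithm has a non-splitting version, because the dependence between a general score and its training data cannot be characterized. \citet{huang} has since developed asymptotic corrections for linear classifiers fitted by empirical utility maximization.

The same difficulty appears in predictive inference, where \eqref{eq:goal} is called training-conditional coverage. It holds for split conformal prediction \citep{vovk}, and it can fail badly for full conformal prediction and the jackknife+ \citep{bian}. It is recovered approximately if the learner is stable under the unknown distribution \citep{steinberger,amann,liang}, but that hypothesis is essentially untestable for a black box \citep{kim}. Guarantees that can be read off the sample exist for compression schemes \citep{campi}, and \citet{elmecker} use stability quantities certified from a sample in generalization bounds.

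This paper constructs a non-splitting umbrella algorithm. We call it \texttt{vNP}, because its hold-out set is \emph{virtual}: the threshold is found by averaging over subsets of the leave-one-out scores, and nothing is removed from training. The classifier is deterministic. Our results are as follows.
\begin{itemize}
\item[(i)] \texttt{vNP} satisfies \eqref{eq:goal}, with no remainder term, for every learner, distribution, dimension and sample size (Theorem \ref{thm:valid}).
\item[(ii)] For stable learners it gives up little of the level $\alpha$ (Theorem \ref{thm:eff}). For Fisher's score, and for ridge logistic regression with non-Gaussian data and possibly $p>n$, the loss is $n^{-1/2}$ up to logarithms when $p\asymp n$. Moreover, $n=(1+o(1))\log(1/\delta)/\alpha$ observations suffice, although all of them are used in training.
\item[(iii)] A sharp variant, \texttt{svNP}, has the same finite-sample guarantee. For these learners with $p\le n^{1-\varepsilon}$, its type I error has the optimal limit law and its violation rate tends to $\delta$. To first order, the data can be used twice at no cost.
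\end{itemize}
To our knowledge, no earlier method satisfies \eqref{eq:goal} in this generality while calibrating the full-sample score with this accuracy.

As an illustration, take the example of \citet{source} with $n=50$, $\alpha=0.05$ and $\delta=0.1$. The umbrella algorithm can train on at most five class 0 observations. \texttt{vNP} trains on all fifty and may use the threshold $\max_{j\le4}(z_{(j)}+4\gamma j)$. Here $z_{(1)}\ge z_{(2)}\ge\cdots$ are the leave-one-out scores, and $\gamma$ is the stability level that is checked.

Our proof builds on three existing ideas. \citet{nguyen} bounded an exponential moment by counting fixed points of a random map, and thereby removed a logarithm from the generalization bound for uniformly stable losses. Lipschitz extensions that inspect only subsets of the data come from differential privacy \citep{chen,linder}. Averaging over random subsets is a known route to Chernoff bounds \citep{impagliazzo}. In our problem the loss is an indicator and so is not stable, the threshold depends on the data, and nothing is known about the learner away from the observed sample. The new step is a ballot condition on the observed scores under which a fixed point is unique.

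Section \ref{sec:setup} introduces the notation and the stability check. Section \ref{sec:main} defines the classifiers and states the main results. Section \ref{sec:pre} collects preliminaries, and Section \ref{sec:proof} proves Theorem \ref{thm:valid}. Section \ref{sec:examples} treats two concrete learners and compares with splitting. Section \ref{sec:discussion} discusses limitations. The remaining proofs are in Appendices \ref{app:eff} and \ref{app:examples}.

\section{Model and Setups}\label{sec:setup}

Let $P_0$ and $P_1$ be the class-conditional distributions on a standard Borel space $\cX$. For $\phi:\cX\to\{0,1\}$, put $R_0(\phi)=P_0(\phi=1)$ and $R_1(\phi)=P_1(\phi=0)$. The class 0 sample $S=(X_1,\dots,X_n)$ is i.i.d.\ from $P_0$. The class 1 sample $S^1$ has size $n_1$ and is independent of $S$. Any random seed of the learner is regarded as part of $S^1$. We write $[n]=\{1,\dots,n\}$, $d_H$ for the Hamming distance on $\cX^n$, and $\Phi$ for the standard normal distribution function. The letters $c,C$ denote positive constants that may change from line to line.

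A \emph{learner} assigns to each $D\subset[n]$ a score $s_{-D}:\cX\to\mathbb R$, where $s_{-D}(x)$ is a measurable function of $x$, $S^1$ and $(X_i)_{i\notin D}$. Large scores indicate class 1. The learner need not be symmetric. The full-sample score is $s=s_{-\emptyset}$, and we write $s_{-i}$ for $s_{-\{i\}}$.

\begin{defin}\label{def:check}
Fix $\gamma>0$, and let $D_0\subset[n]$ be empty or a singleton. A point $x$ is \emph{stable at $D_0$} if
\begin{equation}\label{eq:stable}
|s_{-D}(x)-s_{-D_0}(x)|\le\gamma\,|D\setminus D_0|\qquad\text{for all } D\supset D_0\,.
\end{equation}
A \emph{check} is any measurable condition on $x$ and the observed data that implies \eqref{eq:stable}.
\end{defin}

Condition \eqref{eq:stable} involves only the observed data, so it is itself a check, available for every learner. Section \ref{sec:examples} gives checks in closed form. We work with
\[
\hat s(x)=\begin{cases}s(x)&\text{if $x$ passes the check at $\emptyset$,}\\-\infty&\text{otherwise,}\end{cases}
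\]
and
\[
z_i=\begin{cases}s_{-i}(X_i)&\text{if $X_i$ passes the check at $\{i\}$,}\\+\infty&\text{otherwise.}\end{cases}
\]
Let $N(t)=\#\{i:z_i>t\}$. Given the training data, define
\[
G(t)=P_0(s>t),\qquad t_a=\inf\{t:G(t)\le a\},\qquad R_1^*(a)=P_1(s\le t_a)\,.
\]
Our benchmark is $R_1^*(\alpha)$, the type II error of the full-sample score with its oracle threshold. For Fisher's score it is the type II error of the intermediate oracle in \citet{source}.

Type I error control will need no assumption. The following one is used only to show that the classifiers are not conservative. It concerns a sequence of problems indexed by $n$, in which $\delta$ is fixed, $n\alpha\ge c$, and everything else may depend on $n$.

\begin{assumption}\label{asm}
There are a number $L$ with $n^{-2}\le L\gamma\to0$ and an event $\cE$ with $\p(\cE^c)=O(n^{-K})$ for every $K$, such that on $\cE$:

(i) every $X_i$ passes the check at $\{i\}$;

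(ii) the set of $x$ that fail the check at $\emptyset$ has probability at most $n^{-10}$ under $P_0$ and $P_1$;

(iii) the function $t\mapsto\log(G(t)+\alpha)$ is $L$-Lipschitz.
\end{assumption}

Part (iii) bounds the hazard rate of the score, except in the far tail. On $\cE$, a classifier $\phi=\1(\hat s>t)$ agrees with $\1(s>t)$ outside a negligible set. Hence
\begin{equation}\label{eq:roc}
0\le G(t)-R_0(\phi)\le n^{-10},\qquad R_1(\phi)\le R_1^*(a)+n^{-10}\quad\text{for all }0<a<R_0(\phi)\,.
\end{equation}
The type II error is therefore governed by how close $R_0(\phi)$ is to $\alpha$.

\section{New Classifiers and Main Theoretical Results}\label{sec:main}

Fix $\lambda\in(0,1]$ and $r\in[n]$. We say that a set $I\subset[n]$ \emph{clears} $t$ if
\begin{equation}\label{eq:clear}
\#\{i\in I:\ z_i>t-4\gamma j\}<j\qquad\text{for } j=1,\dots,r\,.
\end{equation}
That is, the $j$-th largest score in $I$ lies at least $4\gamma j$ below $t$. Let $I$ contain each index independently with probability $\lambda$, and let $\pi(t)$ be the probability, given the data, that $I$ clears $t$. The function $\pi$ is nondecreasing. Put
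\[
b=\frac{(1-\lambda\alpha)^n}{\p(\Bin(n,\lambda\alpha)\le r)}\,,\qquad \hat t=\inf\{t:\pi(t)\ge b/\delta\}\,,
\]
with $\inf\emptyset=+\infty$. The classifier \texttt{vNP} is
\[
\hat\phi(x)=\1\big(\hat s(x)>\hat t\,\big)\,.
\]

To see the idea, suppose that $I$ were a real hold-out set and $t$ had type I error $\alpha$. Then $I$ would contain no score above $t$ with probability $(1-\lambda\alpha)^n$. We accept $t$ when virtual hold-out sets succeed $1/\delta$ times more often than this. The margins in \eqref{eq:clear} and the denominator of $b$ pay for the reuse of the data. The counts in \eqref{eq:clear} have independent binomial increments in $j$, so $\pi(t)$ can be computed by dynamic programming. It jumps only at the points $z_i+4\gamma j$.

For the sharp variant, take $r=n$ and $\lambda<1$, and suppose $\delta>3/n$ and $\alpha>n^{-2}$. Let $k$ be the largest integer with $\p(\Bin(n,\alpha)<k)\le\delta-3/n$. This is the umbrella rank for a calibration set of the full size $n$. Let $\beta(t)$ be the probability that $I\cap\{i:z_i\le t\}$ clears $t$, and put
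\[
w=11\gamma\sqrt{n\log n}\,,\qquad e(t)=(1+\lambda)^{k-N(t)}\,(1-\lambda^2)^{N(t-w)-N(t)}\,\beta(t)\,.
\]
The classifier \texttt{svNP} is
\[
\tilde\phi(x)=\1\big(\hat s(x)>\tilde t\,\big)\,,\qquad \tilde t=\inf\{t:e(t)\ge n\}\,.
\]

\begin{thm}\label{thm:valid}
For every learner, every check, every $P_0$ and $P_1$, all $\alpha,\delta\in(0,1)$, and all $n,\gamma,\lambda,r$ as above,
\[
\p\big(R_0(\hat\phi)>\alpha\big)\le\delta\qquad\text{and}\qquad\p\big(R_0(\tilde\phi)>\alpha\big)\le\delta\,.
\]
Both bounds hold conditionally on $S^1$.
\end{thm}

In particular, $\gamma$, $\lambda$ and $r$ may be chosen using $S^1$. A poor choice costs power but never validity. The next theorem shows what good choices achieve.

\begin{thm}\label{thm:eff}
Suppose that Assumption \ref{asm} holds.

\noindent(i) Let $n\alpha\to\infty$, $\lambda=\min\{(n\alpha)^{-1/2},(240\,n\alpha L\gamma)^{-1}\}$ and $r=\lceil\lambda n\alpha\rceil$. Then
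\[
R_0(\hat\phi)\ge\alpha-O_P\Big(\sqrt{\alpha/n}+\alpha L\gamma\Big)\,.
\]

\noindent(ii) Let $n\alpha\to\mu\in(\log(1/\delta),\infty)$ and $\lambda=1$, and let $r$ be a sufficiently large constant. Then $nR_0(\hat\phi)$ converges in distribution to a standard exponential variable.

\noindent(iii) Let $\alpha$ be fixed, $L\gamma\sqrt n\log^3n\to0$ and $\lambda=n^{-1/2}\log^2n$. Then
\[
\frac{\sqrt n\,\big(R_0(\tilde\phi)-\alpha\big)}{\sqrt{\alpha(1-\alpha)}}\ \xrightarrow{\ d\ }\ \mathcal N\big(-\Phi^{-1}(1-\delta),\,1\big)\,.
\]
In particular, $\p(R_0(\tilde\phi)>\alpha)\to\delta$.
\end{thm}

\begin{rem}
The limit in (ii) is that of the largest score in a fresh class 0 sample of size $n$. The limit in (iii) is that of the umbrella threshold computed from such a sample. The latter cannot be improved even for a score that does not depend on the data. Indeed, for $a<\alpha$ let $P_0'$ raise the mass of $\{s>t_a\}$ from $a$ to just above $\alpha$. For any valid threshold $t$, rejecting when $t\le t_a$ is a level-$\delta$ test of $P_0'$ against $P_0$. By the Neyman-Pearson lemma, its power is at most that of the binomial test based on $N(t_a)$.
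\end{rem}

\begin{rem}
Theorem \ref{thm:valid} makes no use of a second class. If $x$ is a covariate-response pair and $s$ is an absolute residual, then $\{x:\hat s(x)\le\hat t\}$ is a prediction set for the full-sample fit with distribution-free training-conditional coverage.
\end{rem}

\section{Technical Preliminaries}\label{sec:pre}

In this section and the next, $S^1$ is fixed and we write $P$ for $P_0$. We show the dependence on the class 0 sample by writing $\hat s(S,x)$ and $z_i(S)$. The first lemma removes all questions of measurability.

\begin{lem}\label{lem:finite}
If a measurable rule $\phi(S,x)$ satisfies \eqref{eq:goal} for every finitely supported $P$, then it does so for every $P$.
\end{lem}

\begin{proof}
Let $P_M$ be the empirical distribution of $M$ independent draws from $P$, and sample $S$ from these draws with replacement. By hypothesis, $\p(P_M\phi(S,\cdot)>\alpha)\le\delta$. As $M\to\infty$, the $n$ sampled indices are distinct with probability tending to one. Given distinct indices, $S$ has law $P^n$ and is independent of the other $M-n$ draws. So $P_M\phi(S,\cdot)-P\phi(S,\cdot)\to0$ in probability. Hence $P^n(P\phi(S,\cdot)>\alpha+\varepsilon)\le\delta$ for every $\varepsilon>0$.
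\end{proof}

From now until the end of Section \ref{sec:proof}, $\cX$ is the finite support of $P$. The next lemma is a variant of the extension of \citet{mcshane}. The function $u$ appears only in the analysis.

\begin{lem}\label{lem:ext}
There is a function $u:\cX^n\times\cX\to\mathbb R$ with the following properties.

(a) $u(S,x)\ge\hat s(S,x)$.

(b) $|u(S,x)-u(S',x)|\le2\gamma\,d_H(S,S')$.

(c) If $S=(X_1,\dots,X_n)$ and $S'$ agree outside $D$, and $i\in D$, then
\[
u(S',X_i)\le z_i(S)+2\gamma|D|-\gamma\,.
\]
\end{lem}

\begin{proof}
Define
\begin{align*}
s^-(S,x)&=\min_{D\subset[n]}\{s_{-D}(S,x)+\gamma|D|\}\,,\\
u(S,x)&=\max_{S''\in\cX^n}\{s^-(S'',x)-2\gamma\,d_H(S,S'')\}\,.
\end{align*}
By \eqref{eq:stable}, $\hat s\le s^-\le u$, which is (a). Property (b) follows from the triangle inequality.

For (c), fix $S''$ and let $D''$ be the union of $D$ and the set of indices where $S'$ and $S''$ differ. Then $S$ and $S''$ agree outside $D''$, so they give the same score $s_{-D''}$. Since $i\in D''$, the definition of $z_i$ gives $s_{-D''}(X_i)\le z_i(S)+\gamma(|D''|-1)$. Therefore
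\[
s^-(S'',X_i)\le z_i(S)+2\gamma|D''|-\gamma\le z_i(S)+2\gamma|D|-\gamma+2\gamma\,d_H(S',S'')\,.
\]
Subtract $2\gamma\,d_H(S',S'')$ and maximize over $S''$.
\end{proof}

Define the oracle threshold and rejection region of $u$ by
\[
q(S)=\max\{t:P(u(S,\cdot)\ge t)\ge\alpha\}\,,\qquad A(S)=\{x:u(S,x)\ge q(S)\}\,.
\]
Then $P(A(S))\ge\alpha$, and by (b),
\begin{equation}\label{eq:qlip}
|q(S)-q(S')|\le2\gamma\,d_H(S,S')\,.
\end{equation}
Maximality of $q(S)$ gives $P(u(S,\cdot)>q(S))<\alpha$. So by (a), for every $t$,
\begin{equation}\label{eq:violation}
P(\hat s(S,\cdot)>t)>\alpha\quad\Longrightarrow\quad t<q(S)\,.
\end{equation}

We also use two standard facts about product measures on $n$ coordinates \citep[Chapters 6--8]{blm}. If $f$ is $c$-Lipschitz for $d_H$, then McDiarmid's inequality gives $\p(f-\E f\ge y)\le\exp(-2y^2/(nc^2))$. If two measurable sets $B_1,B_2$ are at Hamming distance at least $d$, then
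\begin{equation}\label{eq:twoset}
\p(B_1)\,\p(B_2)\le\exp(-d^2/n)\,.
\end{equation}

\section{Proof of Theorem \ref{thm:valid}}\label{sec:proof}

Both parts of the theorem follow from one inequality. For a fixed function $g:\cX\to[0,\infty)$, let $\pi_g(t)$ be the probability that $I$ clears $t$ when each $i$ is included independently with probability $\lambda/(1+\lambda g(X_i))$. Thus $\pi_0=\pi$.

\begin{prop}\label{prop:count}
Let $Z=1+\lambda Pg$. Then
\[
\E\Big[\pi_g\big(q(S)\big)\prod_{i=1}^n\big(1+\lambda g(X_i)\big)\Big]\le\frac{(Z-\lambda\alpha)^n}{\p(\Bin(n,\lambda\alpha/Z)\le r)}\,.
\]
\end{prop}

The proof gives each position of the sample a queue of candidates. A marked candidate is skipped if it lies in the rejection region of the sample that is finally selected. This rule is circular, and the left side of the inequality measures its expected number of solutions. Condition \eqref{eq:clear} ensures that there is at most one.

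\begin{proof}
Let $(Y_{i,l},\epsilon_{i,l})$, for $i\in[n]$ and $l\ge0$, be i.i.d.\ on $\cX\times\{0,1\}$ with
\[
\p(Y=x)=\frac{(1+\lambda g(x))P(x)}{Z}\,,\qquad\p(\epsilon=1\mid Y=x)=\frac{\lambda}{1+\lambda g(x)}\,.
\]
Note that $\p(\epsilon=1,\,Y\in A)=\lambda P(A)/Z$ for every set $A$. For $m\in\{0,1,2,\dots\}^n$, put
\[
S_m=(Y_{1,m_1},\dots,Y_{n,m_n})\,,\qquad I_m=\{i:\epsilon_{i,m_i}=1\}\,.
\]
Call $m$ a \emph{solution} if
\begin{itemize}
\item[(S1)] at most $r$ entries of $m$ are nonzero;
\item[(S2)] $\epsilon_{i,l}=1$ and $Y_{i,l}\in A(S_m)$ whenever $l<m_i$;
\item[(S3)] $I_m$ clears $q(S_m)$ with respect to the scores $z_i(S_m)$.
\end{itemize}

\emph{Step 1: there is at most one solution.} Suppose that $m\ne m'$ are solutions. Let
\[
D_1=\{i:m_i<m_i'\}\,,\qquad D_2=\{i:m_i'<m_i\}\,,
\]
with sizes $d_1$ and $d_2$. Then $d=d_1+d_2\ge1$, and $d_1,d_2\le r$ by (S1). The samples $S_m$ and $S_{m'}$ agree outside $D_1\cup D_2$. Write $q=q(S_m)$ and $q'=q(S_{m'})$. We claim that
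\begin{equation}\label{eq:claim}
q'-q\le2\gamma d-4\gamma d_1\,,\qquad\text{with strict inequality if } d_1\ge1\,.
\end{equation}
If $d_1=0$, this is \eqref{eq:qlip}. Otherwise, (S2) for $m'$ shows that every $i\in D_1$ belongs to $I_m$ and has $Y_{i,m_i}\in A(S_{m'})$. By Lemma \ref{lem:ext}(c),
\[
q'\le u(S_{m'},Y_{i,m_i})<z_i(S_m)+2\gamma d\qquad\text{for all } i\in D_1\,.
\]
By (S3) for $m$, with $j=d_1$ in \eqref{eq:clear}, some $i\in D_1$ has $z_i(S_m)\le q-4\gamma d_1$. This proves \eqref{eq:claim}.

By symmetry, $q-q'\le2\gamma d-4\gamma d_2$, with strict inequality if $d_2\ge1$. Adding the two inequalities gives $0<0$, a contradiction.

\emph{Step 2: the expected number of solutions.} Let $J$ be the expectation in the proposition, and let $\vartheta=\lambda\alpha/Z<1$. Fix $m$ satisfying (S1). Condition (S3) has probability $J/Z^n$. The entries with $l<m_i$ are independent of $(S_m,I_m)$, and $P(A(S_m))\ge\alpha$. So given $(S_m,I_m)$, condition (S2) has probability at least $\vartheta^{m_1+\dots+m_n}$. Summing over $m$ and using Step 1,
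\[
1\ge\frac{J}{Z^n}\sum_{j=0}^r\binom nj\Big(\frac{\vartheta}{1-\vartheta}\Big)^j=J\,\frac{\p(\Bin(n,\vartheta)\le r)}{(Z-\lambda\alpha)^n}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:valid}]
Neither classifier depends on $P$, so by Lemma \ref{lem:finite} we may assume that $P$ has finite support.

\emph{The classifier \texttt{vNP}.} If $R_0(\hat\phi)>\alpha$, then $\hat t<q(S)$ by \eqref{eq:violation}, and so $\pi(q(S))\ge b/\delta$. Proposition \ref{prop:count} with $g=0$ gives $\E\,\pi(q(S))\le b$. Markov's inequality completes the proof.

\emph{The classifier \texttt{svNP}.} We compare $N(t)$ with the number of observations in a fixed set $B$. Let $v(x)=\E[u(S,x)-q(S)]$ and $\rho=4\gamma\sqrt{n\log n}$. The function $S\mapsto u(S,x)-q(S)$ is $4\gamma$-Lipschitz. By McDiarmid's inequality, it deviates from $v(x)$ by $\rho$ or more in a given direction with probability at most $n^{-2}$. Since $P(A(S))\ge\alpha$, it follows that $P(v\ge-\rho)\ge\alpha-n^{-2}$.

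Splitting an atom of $P$ into two points that the learner does not distinguish changes neither $u$ nor $q$. We may therefore choose $B\subset\{v\ge-\rho\}$ with $P(B)=\alpha-n^{-2}$. Let $W=\#\{i:X_i\in B\}$ and $g=\1_B$. Consider three events.
\begin{itemize}
\item[(E1)] $W\ge k$. Coupling $W$ with $\Bin(n,\alpha)$ shows that this fails with probability at most $(\delta-3/n)+1/n$.
\item[(E2)] $\pi_g(q(S))(1+\lambda)^W<n$. By Proposition \ref{prop:count} with $r=n$, the left side has mean at most $1$. So this fails with probability at most $1/n$.
\item[(E3)] Every $i$ with $X_i\in B$ has $z_i>q(S)-w$. This fails with probability at most $1/n$. To see this, let $S^{(i)}$ be $S$ with $X_i$ replaced by an independent copy. Lemma \ref{lem:ext}(c) and \eqref{eq:qlip} give
\[
z_i-q(S)\ge u(S^{(i)},X_i)-q(S^{(i)})-3\gamma\,.
\]
With probability at least $1-n^{-2}$, the right side exceeds $v(X_i)-\rho-3\gamma$. When $X_i\in B$, this is at least $-2\rho-3\gamma\ge-w$.
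\end{itemize}
All three events hold with probability at least $1-\delta$. Suppose that they hold and that $R_0(\tilde\phi)>\alpha$. By \eqref{eq:violation} there is $t<q(S)$ with $e(t)\ge n$. In particular $N(t)<k\le W$.

Let $K=N(t-w)-N(t)$ and $N'=\#\{i:z_i>t,\ X_i\notin B\}$. By (E3), at least $W-K$ of the observations in $B$ have $z_i>t$. Thus $N(t)-N'\ge W-K$, and so $N'\le K$.

In the definition of $\pi_g$, an index is excluded from $I$ with probability $(1+\lambda)^{-1}$ if $X_i\in B$, and with probability $1-\lambda$ otherwise. All inclusion probabilities are at most $\lambda$, and a subset of a set that clears $t$ also clears $t$. Hence
\[
\pi_g(q(S))\ge\pi_g(t)\ge(1+\lambda)^{-(N(t)-N')}(1-\lambda)^{N'}\beta(t)\,.
\]
It follows that
\[
\pi_g(q(S))(1+\lambda)^W\ge(1+\lambda)^{W-N(t)}(1-\lambda^2)^{N'}\beta(t)\ge e(t)\ge n\,,
\]
which contradicts (E2).
\end{proof}

\section{Two Learners and a Comparison with Splitting}\label{sec:examples}

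Let $\cX=\mathbb R^p$. For the following learners, stability under all deletions can be checked from a single fit. In each check, every quantity is computed with the observations in $D_0$ removed.

\begin{example}[Fisher's score]\label{ex:lda}
Regress the label on $\bar x=(1,x^\top)^\top$ by least squares, and let the score be the fitted value. Its slope is a positive multiple of Fisher's direction $\widehat\Sigma^{-1}(\hat\mu^1-\hat\mu^0)$. Fix an integer $d\ge1$, and set $s_{-D}\equiv0$ if $|D|>d$ or the fit is not unique. The cut-off $d$ affects neither $s$ nor $s_{-i}$.

Let $M$ be the Gram matrix of the regressors, let $h(x,x')=\bar x^\top M^{-1}\bar x'$, and let $e_j$ be the residuals. With $j,l$ ranging over the retained class 0 observations, put
\[
\eta=1-\max_jh(X_j,X_j)-d\max_{j\ne l}|h(X_j,X_l)|\,.
\]
A point $x$ passes if $M$ is invertible and
\begin{equation}\label{eq:checklda}
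\eta>0\,,\qquad\max_j|h(x,X_j)|\cdot\max_j|e_j|\le\eta\gamma\,,\qquad|s_{-D_0}(x)|\le\gamma d\,.
\end{equation}
\end{example}

\begin{example}[Ridge logistic regression]\label{ex:logit}
Let $\ell(y)=\log(1+e^{-y})$ and fix $\tau>0$. The score is $s_{-D}(x)=\theta_{-D}^\top x$, where $\theta_{-D}$ minimizes
\[
F_{-D}(\theta)=\sum_{i\notin D}\ell(-\theta^\top X_i)+\sum_{x'\in S^1}\ell(\theta^\top x')+\frac{n\tau}2\|\theta\|^2\,.
\]
Let $\mathbf X$ be the matrix whose rows are the training points $x_l$ of both classes, and let $H$ be the Hessian at the minimizer. A point $x$ passes if
\begin{equation}\label{eq:checklogit}
\max_l|x^\top H^{-1}x_l|\,\Big(1+\frac{\|\mathbf X\|^4}{2n^2\tau^2}\Big)\le\gamma\,.
\end{equation}
The check remains correct if $x$ is replaced by any feature vector, such as one containing quadratic terms.
\end{example}

\begin{prop}\label{prop:examples}
Conditions \eqref{eq:checklda} and \eqref{eq:checklogit} imply \eqref{eq:stable}, whatever the data. Moreover, let $n_1\asymp n$, $n\alpha\ge c$ and $\gamma=n^{-1}\sqrt p\,\log^5n$. Then Assumption \ref{asm} holds with $L=C\log n$ in each of the following cases.

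\noindent(a) Example \ref{ex:lda} with $d=\lfloor n/(\sqrt p\log^3n)\rfloor$, where $P_a=\mathcal N(\mu^a,\Sigma)$, $p\le(1-c)(n+n_1)$, and $\Delta=(\mu^1-\mu^0)^\top\Sigma^{-1}(\mu^1-\mu^0)$ lies in $[c,\,C\log n]$.

\noindent(b) Example \ref{ex:logit} with $p\le Cn$, where all unit projections of $P_0$ and $P_1$ have sub-Gaussian norm at most $C$, the means satisfy $\|n_1\mu^1-n\mu^0\|\ge cn$, and $P_0$ is the convolution of some distribution with $\mathcal N(0,cI_p)$.
\end{prop}

In both cases $L\gamma\asymp n^{-1}\sqrt p\,\log^6n$. So parts (i) and (ii) of Theorem \ref{thm:eff} apply when $p\asymp n$, and part (iii) applies when $p=o(n/\log^{18}n)$. We have not optimized the logarithms.

We now compare \texttt{vNP} with splitting in the model of \citet{source}. Let $\phi_m$ be the umbrella classifier that uses Fisher's score and $m$ calibration points. We allow any sequence $m$ for which it is defined and the training sample stays in the same regime, that is, $n-m\ge cn$ and $p\le(1-c)(n+n_1-m)$.

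\begin{cor}\label{cor:lda}
In case (a), let $p/(n+n_1)\to\zeta\in(0,1)$ and $n/(n+n_1)\to\nu\in(0,1)$. Tune \texttt{vNP} as in Theorem \ref{thm:eff}.

\noindent(i) If $\alpha$ is fixed and $\Delta\le C$, then
\[
R_1(\hat\phi)\le R_1^*(\alpha)+O_P(n^{-1/2}\log^6n)\,,
\]
whereas $R_1(\phi_m)\ge R_1^*(\alpha)+cn^{-1/3}$ with probability bounded away from zero.

\noindent(ii) Let $n\alpha\to\mu\in(\log(1/\delta),\infty)$, and suppose that $\zeta'=\zeta/(1-\nu\log(1/\delta)/\mu)$ is less than $1$. If $\Delta/\log n$ has a limit strictly between $2/(1-\zeta)$ and $2/(1-\zeta')$, then
\[
R_1(\hat\phi)\to0\qquad\text{and}\qquad R_1(\phi_m)\to1\qquad\text{in probability.}
\]
\end{cor}

Thus \texttt{vNP} matches the calibration rate of \texttt{eLDA} up to logarithms when the LDA model is true, and it keeps its guarantee when the model is false.

\section{Discussion}\label{sec:discussion}

A non-splitting umbrella algorithm does not need a description of the dependence between the score and its training data. A bound on that dependence, verified at the observed sample, is enough.

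Several limitations remain. For a general learner the exhaustive check takes exponential time. For an unstable learner the checks may fail, and the classifier is then valid but may be trivial. When $\alpha$ is fixed and $p\asymp n$, we obtain the rate $n^{-1/2}$ only up to logarithms, and we do not show that the violation rate tends to $\delta$. Finally, our efficiency results are asymptotic. We have not studied the classifiers numerically, and the margins in \eqref{eq:clear} may be substantial in small samples. Checks for sparse learners, and checks that tolerate a few influential observations, are natural next problems.

\appendix

\section{Proof of Theorem \ref{thm:eff}}\label{app:eff}

By \eqref{eq:roc}, it suffices to prove the statements with $G(\hat t)$ and $G(\tilde t)$ in place of the type I errors. On $\cE$ the function $G$ is continuous, so $G(t_a)=a$ for $a\in(0,1)$.

Let $\xi_1,\dots,\xi_n$ be independent uniform variables. For $i\in D\subset[n]$, define
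\[
U_i^D=P_0(s_{-D}>y)+\xi_i\,P_0(s_{-D}=y)\qquad\text{at } y=s_{-D}(X_i)\,,
\]
and write $U_i=U_i^{\{i\}}$. Given $S^1$ and $(X_j,\xi_j)_{j\notin D}$, the variables $(U_i^D)_{i\in D}$ are i.i.d.\ uniform on $[0,1]$. On $\cE$ we have $|y-z_i|\le\gamma(|D|-1)$ and
\[
G(y+\gamma|D|)-n^{-10}\le U_i^D\le G(y-\gamma|D|)+n^{-10}\,.
\]
Let $\psi(a)=\log(a+\alpha)$. Since $n^{-10}/\alpha\le L\gamma$ for large $n$, Assumption \ref{asm}(iii) gives
\begin{equation}\label{eq:pit}
|\psi(U_i^D)-\psi(G(z_i))|\le2L\gamma|D|\qquad\text{on }\cE\,.
\end{equation}
Also, if $U$ is uniform, $a\le2\alpha$ and $6L\gamma j\le1$, then
\begin{equation}\label{eq:window}
\p\big(|\psi(U)-\psi(a)|\le6L\gamma j\big)\le6\alpha\sinh(6L\gamma j)\le43\,\alpha L\gamma j\,.
\end{equation}

\begin{lem}\label{lem:counts}
Let $a\in(0,1)$ be deterministic with $a\le2\alpha$.

\noindent(i) Uniformly in $a$, we have $N(t_a)=na+O_P(\sqrt{n\alpha}+n\alpha L\gamma)$.

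\noindent(ii) For an integer $J\ge0$, let $\beta_J$ be the probability, given the data, that for every $j$ with $J<j\le r$, fewer than $j$ members of $I$ have $z_i\in(t_a-4\gamma j,\,t_a]$. If $6L\gamma r\le1$, then
\[
\E[\1_\cE(1-\beta_J)]\le\sum_{j>J}(120\,\lambda n\alpha L\gamma)^j\,.
\]
For arbitrary $r$, the same bound holds with $\alpha$ replaced by $1$.

\noindent(iii) In the setting of Theorem \ref{thm:eff}(iii), if $a\to\alpha$, then $(N(t_a)-na)/\sqrt{n\alpha(1-\alpha)}$ is asymptotically standard normal.
\end{lem}

\begin{proof}
(i) Let $V_i=\1(U_i\le a)$. On $\cE$, $V_i$ can differ from $\1(z_i>t_a)$ only if $|\psi(U_i)-\psi(a)|\le2L\gamma$. So by \eqref{eq:window},
\begin{equation}\label{eq:NV}
N(t_a)=\sum_iV_i+O_P(n\alpha L\gamma)\,.
\end{equation}
We bound covariances by leaving out two points, as in \citet{devroye}. For $i\ne j$, let $V_i'$ and $V_j'$ be the indicators that $U_i^{\{i,j\}}\le a$ and $U_j^{\{i,j\}}\le a$. Given all variables other than $(X_i,\xi_i)$, both $V_i$ and $V_i'$ have mean $a$, while $V_j'$ is constant. The same holds with $i$ and $j$ exchanged. Therefore
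\[
\mathrm{Cov}(V_i,V_j)=\E[(V_i-V_i')(V_j-V_j')]\,.
\]
On $\cE$, \eqref{eq:pit} shows that $V_i\ne V_i'$ forces $|\psi(U_i^{\{i,j\}})-\psi(a)|\le6L\gamma$, and likewise for $j$. These two events are independent, so
\begin{equation}\label{eq:cov}
|\mathrm{Cov}(V_i,V_j)|\le(43\,\alpha L\gamma)^2+\p(\cE^c)\,.
\end{equation}
Chebyshev's inequality proves (i).

(ii) Suppose that $\cE$ holds and that a set $D\subset I$ of size $j$ has all its scores in $(t_a-4\gamma j,\,t_a]$. By \eqref{eq:pit}, $|\psi(U_i^D)-\psi(a)|\le6L\gamma j$ for all $i\in D$. By independence and \eqref{eq:window}, the probability that such a set exists is at most
\[
\binom nj(43\,\lambda\alpha L\gamma j)^j\le(120\,\lambda n\alpha L\gamma)^j\,.
\]
Sum over $j$. For the last claim, note that the probability in \eqref{eq:window} is at most $43L\gamma j$ for every $j$.

(iii) Let $s'$ be the score trained on $S^1$ and an independent copy $S'$ of $S$. Fix $x$ and $S^1$, and let $\Omega$ be the set of samples for which $x$ passes the check at $\emptyset$. By \eqref{eq:stable}, $s(x)$ is a $2\gamma$-Lipschitz function of the sample on $\Omega$. Let $y$ be its median given $\Omega$. Apply \eqref{eq:twoset} to $\Omega\cap\{s(x)\le y\}$ and $\Omega\cap\{s(x)\ge y+w\}$, and then to the mirror images of these sets. This gives
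\[
\p(\Omega)\,\p\big(\Omega,\ |s(x)-y|\ge w\big)\le4\exp\big(-w^2/(4\gamma^2n)\big)\le4n^{-30}\,.
\]
Together with Assumption \ref{asm}(ii), it follows that $\p(|s(X)-s'(X)|\ge2w)\to0$ for a fresh $X\sim P_0$. Likewise $\p(|s(X)-s_{-i}(X)|>\gamma)\to0$, uniformly in $i$.

Define $U_i'$ in the same way as $U_i$, with $s'$ in place of $s_{-i}$. Given $S'$ and $S^1$, the $U_i'$ are i.i.d.\ uniform. The law of $(U_i,U_i')$ does not change if both are evaluated at $X$ in place of $X_i$. On $\cE$ the function $G$ is $2L$-Lipschitz, and $Lw\to0$. So both variables, evaluated at $X$, equal $G(s(X))+o_P(1)$. Thus $V_i''=\1(U_i'\le a)$ satisfies $\p(V_i\ne V_i'')\to0$, uniformly in $i$.

For $j\ne i$, $V_j''$ does not depend on $(X_i,\xi_i)$. Hence $\E[(V_i-V_i'')(V_j-V_j'')]=\mathrm{Cov}(V_i,V_j)$, which is $o(1/n)$ by \eqref{eq:cov}. So $\sum_i(V_i-V_i'')=o_P(\sqrt n)$. Since $\sum_iV_i''\sim\Bin(n,a)$, the claim follows from \eqref{eq:NV}.
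\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
(i) Put $\varepsilon_n=\sqrt{\alpha/n}+\alpha L\gamma$, which is $o(\alpha)$. For large $n$ we have $\lambda\le1/2$ and $6L\gamma r\le1$. A binomial variable is at most the ceiling of its mean with probability at least $1/2$, so $b\le2e^{-\lambda n\alpha}$.

Fix constants $K$ and $J$, and let $a=\alpha-K\varepsilon_n$. Suppose that $I$ contains no index with $z_i>t_a$ and that the event defining $\beta_J$ occurs. Then $I$ clears $t_a+4\gamma J$. These two events involve disjoint sets of indices, so
\[
\pi(t_a+4\gamma J)\ge(1-\lambda)^{N(t_a)}\beta_J\ge e^{-\lambda(1+\lambda)N(t_a)}\beta_J\,.
\]
The right side is at least $b/\delta$ provided that
\[
\beta_J\ge1/2\qquad\text{and}\qquad N(t_a)\le n\alpha-\lambda n\alpha-\lambda^{-1}\log(4/\delta)\,.
\]
By Lemma \ref{lem:counts}(ii), the first condition fails with probability at most $2^{1-J}+o(1)$. Since $\lambda n\alpha+\lambda^{-1}\le Cn\varepsilon_n$, Lemma \ref{lem:counts}(i) shows that the second fails with arbitrarily small probability when $K$ is large. When both conditions and $\cE$ hold, $\hat t\le t_a+4\gamma J$, and
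\[
G(\hat t)\ge a-8\alpha L\gamma J\ge\alpha-(K+8J)\varepsilon_n\,.
\]

(ii) Choose $r$ with $e^{-\mu}<\delta\,\p(\mathrm{Poisson}(\mu)\le r)$. Then $b\le\delta$ for large $n$. Since $I=[n]$, we get $\hat t=\max_{j\le r}(z_{(j)}+4\gamma j)$, which lies in $[z_{(1)},\,z_{(1)}+4\gamma r]$.

Fix $y>0$ and $j\ge1$. For every set $D$ of size $j$, \eqref{eq:pit} gives
\[
\p\big(G(z_i)\le y/n\text{ for all } i\in D\big)=\big(y/n+O(\alpha L\gamma)\big)^j+O(\p(\cE^c))=(1+o(1))(y/n)^j\,.
\]
So the factorial moments of $\#\{i:G(z_i)\le y/n\}$ converge to those of $\mathrm{Poisson}(y)$. Hence $\p(nG(z_{(1)})>y)\to e^{-y}$. Finally, on $\cE$,
\[
0\le G(z_{(1)})-G(\hat t)\le4L\gamma r\,\big(G(z_{(1)})+\alpha\big)=o_P(1/n)\,.
\]

(iii) Let $\sigma^2=\alpha(1-\alpha)$. Then $k=n\alpha-\Phi^{-1}(1-\delta)\sigma\sqrt n+o(\sqrt n)$. Fix $y\in\mathbb R$ and $\varepsilon>0$, and let $a=\alpha+y\sigma/\sqrt n$.

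If $N(t_a)\ge k$, then $e(t)\le1$ for all $t\le t_a$. So $G(\tilde t)\le a$ on $\cE$.

For the other direction, $\lambda nL\gamma\to0$, so Lemma \ref{lem:counts}(ii) with $J=0$ gives $\beta(t_a)\to1$ in probability. By \eqref{eq:pit}, $N(t_a-w)-N(t_a)=O_P(nLw)$, and $\lambda^2nLw=o(\log^2n)$. Hence, on the event $N(t_a)\le k-\varepsilon\sqrt n$,
\[
\log e(t_a)\ge\frac\varepsilon2\log^2n-o_P(\log^2n)\,.
\]
Outside an event of vanishing probability, this gives $e(t_a)\ge n$, and so $G(\tilde t)\ge a$.

Apply Lemma \ref{lem:counts}(iii) to both implications and let $\varepsilon\to0$. For every $y$,
\[
\limsup\p\big(G(\tilde t)>a\big)\le\Phi\big(-\Phi^{-1}(1-\delta)-y\big)\le\liminf\p\big(G(\tilde t)\ge a\big)\,.
\]
This is the stated convergence.
\end{proof}

\section{Proofs for Section \ref{sec:examples}}\label{app:examples}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
Let $D\supset D_0$ and $E=D\setminus D_0$.

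\emph{The check \eqref{eq:checklda}.} If $|D|>d$, then $s_{-D}=0$ and $|E|\ge d$, so the last condition in \eqref{eq:checklda} gives \eqref{eq:stable}. Otherwise, the matrix $H_E=(h(X_j,X_l))_{j,l\in E}$ has absolute row sums at most $1-\eta$. So $I-H_E$ is invertible, and its inverse has absolute row sums at most $1/\eta$. By the Woodbury identity, the reduced fit is unique and
\[
s_{-D_0}(x)-s_{-D}(x)=\sum_{j,l\in E}h(x,X_j)\,\big[(I-H_E)^{-1}\big]_{jl}\,e_l\,.
\]
This is at most $\gamma|E|$ in absolute value.

\emph{The check \eqref{eq:checklogit}.} Let $F=F_{-D_0}$ and $\omega=\theta_{-D}-\theta_{-D_0}$. Since $|\ell'|\le1$,
\[
\nabla F(\theta_{-D})=\sum_{j\in E}c_jX_j\qquad\text{with }|c_j|\le1\,.
\]
Strong convexity then gives $\|\omega\|\le\|\mathbf X\|\sqrt{|E|}/(n\tau)$. Since $|\ell'''|\le1$, Taylor's theorem gives
\[
\nabla F(\theta_{-D})=H\omega+\sum_l\rho_lx_l\,,\qquad\sum_l|\rho_l|\le\frac{\|\mathbf X\omega\|^2}2\le\frac{\|\mathbf X\|^4|E|}{2n^2\tau^2}\,.
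\]
Equate the two expressions and multiply by $x^\top H^{-1}$. Under \eqref{eq:checklogit} this yields $|x^\top\omega|\le\gamma|E|$.

We turn to Assumption \ref{asm}. Each estimate below holds with probability at least $1-Ce^{-c\log^2n}$, so polynomially many of them hold simultaneously. We use the standard bounds on the extreme singular values of Gaussian and sub-Gaussian matrices \citep{vershynin}.

\emph{A hazard bound.} For all $y$,
\[
\Phi'(y)\le C\sqrt{\log(e/\alpha)}\,\big(1-\Phi(y)+\alpha\big)\,.
\]
This follows from Mills' ratio when $y\le\sqrt{2\log(1/\alpha)}$, and from $\Phi'(y)\le\alpha$ otherwise. Suppose that, given the training data, $s(X)$ is the sum of a $\mathcal N(0,\sigma^2)$ variable and an independent variable. Averaging the inequality shows that Assumption \ref{asm}(iii) holds with Lipschitz constant $C\sqrt{\log n}/\sigma$. It therefore suffices to show $\sigma\ge c/\sqrt{\log n}$.

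\emph{Case (a).} Fitted values and $h$ are affine invariant, so we may take $\mu^0=0$, $\Sigma=I_p$ and $\|\mu^1\|^2=\Delta$. Consider a training set that omits at most two class 0 points. Its within-class scatter matrix is Wishart, with eigenvalues in $[cn,Cn]$, and $\|\hat\mu^0\|\le C$. So for any vector $(a,\theta)$,
\[
\sum_l(a+\theta^\top x_l)^2\ge cn\|\theta\|^2+(n-2)(a+\theta^\top\hat\mu^0)^2\ge c'n\,(a^2+\|\theta\|^2)\,.
\]
Thus $M\succeq cnI$. The fitted values have squared norm at most $n_1$, so the coefficient vector has norm at most $C$. Also $\|\bar X_j\|\le C\min(\sqrt n,\sqrt p\log n)$.

Let $x$ be drawn from either class, independently of this training set. The Gaussian tail bound gives
\begin{equation}\label{eq:fresh}
\max_j|h(x,X_j)|\le Cn^{-1}\sqrt p\,\log^2n\,,
\end{equation}
and the score of $x$ is at most $C\log n$ in absolute value. Both bounds hold conditionally on any training set satisfying the preceding estimates. They apply to a test point, and to $X_i$ when $i$ is omitted.

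Now let $M_{-j}$ omit $X_j$ as well as $D_0$, and put $v_j=\bar X_j^\top M_{-j}^{-1}\bar X_j\le C$. The Sherman-Morrison formula gives
\[
h(X_j,X_l)=\frac{\bar X_j^\top M_{-j}^{-1}\bar X_l}{1+v_j}\,,
\]
and shows that $|e_j|$ is at most the absolute value of the least squares prediction for $X_j$ made without $X_j$. Hence $h(X_j,X_j)\le1-c$, the off-diagonal values obey \eqref{eq:fresh}, and $|e_j|\le C\log n$. With the stated $d$ and $\gamma$, we get $\eta\ge c$ and $\gamma d\asymp\log^2n$. So \eqref{eq:checklda} holds, which proves parts (i) and (ii) of the assumption.

The slope $\theta$ solves $T\theta=\frac{nn_1}{n+n_1}(\hat\mu^1-\hat\mu^0)$, where the total scatter matrix $T$ has norm at most $Cn(1+\Delta)$. Since $\|\hat\mu^1-\hat\mu^0\|\ge\sqrt\Delta/2$, we obtain $\sigma=\|\theta\|\ge c/\sqrt{\log n}$.

\emph{Case (b).} Here $\|\mathbf X\|^2\le Cn$, $\|x_l\|\le C\sqrt p\log n$ and $H\succeq n\tau I$. So for $x$ independent of the training set, the left side of \eqref{eq:checklogit} is at most $Cn^{-1}\sqrt p\,\log^2n\le\gamma$. This proves parts (i) and (ii). Projecting onto $n_1\mu^1-n\mu^0$ shows that $\|\nabla F_{-\emptyset}(0)\|\ge cn$. The gradient is $Cn$-Lipschitz, so $\|\theta_{-\emptyset}\|\ge c$, and hence $\sigma\ge c$.
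\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lda}]
Let $\widehat A$ be Fisher's direction computed from $n_0$ class 0 and $n_1$ class 1 observations. A threshold on $\widehat A^\top x$ with type I error $a$ has type II error
\begin{equation}\label{eq:ldaroc}
\Phi\big(\Phi^{-1}(1-a)-\hat\kappa\big)\,,\qquad\hat\kappa=\frac{\widehat A^\top(\mu^1-\mu^0)}{(\widehat A^\top\Sigma\widehat A)^{1/2}}\,.
\end{equation}
Suppose that $n_0\asymp n_1$, $p\le(1-c)(n_0+n_1)$ and $\Delta\ge c$. Then Lemma 3 of \citet{source} gives $\hat\kappa=\kappa(n_0)(1+O_P(n^{-1/2+\varepsilon}))$ for every $\varepsilon>0$, where
\[
\kappa(n_0)^2=\Big(1-\frac p{n_0+n_1}\Big)\frac{\Delta^2}{\Delta+p/n_0+p/n_1}\,.
\]
Recall also that $R_0(\phi_m)$ has the $\mathrm{Beta}(k_m,m+1-k_m)$ distribution, where $k_m$ is the umbrella rank.

(i) The bound for $\hat\phi$ follows from Theorem \ref{thm:eff}(i), \eqref{eq:roc} and \eqref{eq:ldaroc}. For $\phi_m$, note that $\kappa(n)-\kappa(n-m)\ge cm/n$. The Beta density at $x$ equals $m\,\p(\Bin(m-1,x)=k_m-1)$, which is at most $C\sqrt m$ on $[\alpha/2,\alpha]$. So $R_0(\phi_m)\le\alpha-c/\sqrt m$ with probability at least $(1-\delta)/2$. On this event, \eqref{eq:ldaroc} gives
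\[
R_1(\phi_m)-R_1^*(\alpha)\ge c\,(m^{-1/2}+m/n)-O_P(n^{-1/2+\varepsilon})\,,
\]
and $m^{-1/2}+m/n\ge n^{-1/3}$.

(ii) For $\hat\phi$, Theorem \ref{thm:eff}(ii) gives $\Phi^{-1}(1-G(\hat t))=(1+o_P(1))\sqrt{2\log n}$, while $\hat\kappa^2=(1-\zeta+o_P(1))\Delta$. So the argument of $\Phi$ in \eqref{eq:ldaroc} tends to $-\infty$.

The classifier $\phi_m$ requires $m\ge\log\delta/\log(1-\alpha)=(1+o(1))\,n\log(1/\delta)/\mu$. So its score has $\hat\kappa^2\le(1-\zeta'+o_P(1))\Delta$. Markov's inequality gives $k_m\le m\alpha/(1-\delta)$, and hence $R_0(\phi_m)=O_P(1/n)$. The argument of $\Phi$ in \eqref{eq:ldaroc} therefore tends to $+\infty$.
\end{proof}

\end{document}
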